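\documentclass[letterpaper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[letterpaper,top=3cm,bottom=2cm,left=2.5cm,right=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\begin{center}
{\large\bf Completeness of Electromagnetic Geodesics Within an Energy Level\\ on Closed Lorentzian Manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract.} We determine which sets occur as the set of energies at which the Lorentz force equation on a closed Lorentzian manifold is incomplete: they are exactly the countable unions of compact subsets of $\R$. With zero field, the same construction shows that timelike, lightlike and spacelike completeness are logically independent on closed manifolds. We also prove that geodesic completeness of closed Lorentzian manifolds is a conformal invariant in dimension two and in no higher dimension.
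\end{quote}

\section{Introduction}

Let $(M,g)$ be a closed connected Lorentzian manifold of dimension $n$, with signature $(-,+,\dots,+)$, and let $\sigma$ be a closed $2$-form on $M$. All data are of class $C^\infty$. As in \cite{vitorio}, we write $\sigma[u,v]=g[u,Y[v]]$ and call {\sl electromagnetic geodesics} the solutions of the Lorentz force equation
\begin{equation}\label{lorentz}
\frac{D}{dt}\dot\gamma=Y(\gamma)[\dot\gamma].
\end{equation}
The energy $E=\frac12 g[\dot\gamma,\dot\gamma]$ is a first integral. Its level sets are not compact, so a solution may blow up in finite time, as happens on the Clifton--Pohl torus. This work is about the levels on which that occurs.

\begin{definition}
A number $\kappa$ is an {\sl incomplete energy} of $(g,\sigma)$ if some inextendible electromagnetic geodesic with energy $\kappa$ is not defined on all of $\R$. The set of incomplete energies is denoted by $\cI(g,\sigma)$.
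\end{definition}

Vit\'orio \cite{vitorio} developed an index and bifurcation theory for Eq.\ (\ref{lorentz}) at fixed energy, motivated in part by the fact that different levels can carry very different dynamics. His results concern compact arcs. For entire trajectories, the first question is which levels carry a flow at all, and whether the answer on one level constrains the answer on another.

For $\sigma=0$ this is an old problem. By rescaling the parameter, $\cI(g,0)$ is a union of some of the three sets $(-\infty,0)$, $\{0\}$ and $(0,\infty)$, which correspond to timelike, lightlike and spacelike incompleteness. On non-compact manifolds, the examples of Kundt \cite{kundt}, Geroch \cite{geroch} and Beem \cite{beem} show that the three notions are logically independent; see \cite{bee}. The problem of their independence on closed manifolds is posed in the survey \cite{candela}, together with the problem of how completeness behaves under conformal changes; see also Sec.\ 4.4 of \cite{sanchez}. The published results that we know of all point towards dependence. Lightlike completeness is conformally invariant on closed manifolds \cite{candela}. The three notions agree on locally symmetric spaces \cite{lafuente} and on two-dimensional tori with a Killing field \cite{sancheztori}. A closed Lorentzian manifold is complete if it has a timelike conformal Killing field \cite{romero} or is locally symmetric \cite{hanounah}.

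Our main result says that in general the levels do not constrain each other, beyond an elementary topological restriction.

\begin{theorem}\label{thmenergies}
Let $n\geq 9$ and $I\subseteq\R$. There exist a closed Lorentzian $n$-manifold $(M,g)$ and a closed $2$-form $\sigma$ with $\cI(g,\sigma)=I$ if, and only if, $I$ is a countable union of compact sets. In that case $\sigma$ can be taken exact.
\end{theorem}

Thus blow-up may occur at a single prescribed energy, on a Cantor set of energies, or exactly at the rational ones. The statement is in the spirit of the theorem of Piccione and Tausk \cite{tausk} that prescribes the conjugate instants along a spacelike geodesic, although the methods are unrelated. The same construction settles the independence problem.

\begin{theorem}\label{thmindependence}
Let $n\geq5$. Each of the eight unions of the sets $(-\infty,0)$, $\{0\}$, $(0,\infty)$ is equal to $\cI(g,0)$ for some closed Lorentzian $n$-manifold $(M,g)$. The sets $(-\infty,0)$ and $(0,\infty)$ also occur for $n=4$.
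\end{theorem}

In particular, there are closed manifolds whose only incomplete geodesics are lightlike, and closed four-dimensional ones whose only incomplete geodesics are timelike. For conformal changes we can locate the exact dimension at which invariance fails.

\begin{theorem}\label{thmconformal}
For every $n\geq3$ there exist a closed, geodesically complete Lorentzian $n$-manifold $(M,g)$ and a function $w$ on $M$ such that $\cI\bigl((1+\epsilon w)g,0\bigr)=\R\setminus\{0\}$ for all sufficiently small $\epsilon>0$.
\end{theorem}

\begin{theorem}\label{thmsurfaces}
If $n=2$, then $\cI(g,\sigma)$ is either empty or all of $\R$. Which case occurs depends only on the conformal class of $g$, and not on $\sigma$.
\end{theorem}

As reported in \cite{candela}, Carri\`ere and Rozoy \cite{carriere} suggested that an example of independence might be found on the two-torus. Theorem \ref{thmsurfaces} rules this out.

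All our examples are built on the following mechanism.

\begin{example}\label{example}
Let $\lambda=3+2\sqrt2$ and $\Gamma=\{(i+j\sqrt2,\,i-j\sqrt2):i,j\in\Z\}$. This lattice in $\R^2$ is invariant under $(x,y)\mapsto(\lambda x,\lambda^{-1}y)$. Let $M^3$ be the quotient of $\R^3$ by the translations of $(x,y)$ in $\Gamma$ and by the map $(\theta,x,y)\mapsto(\theta+1,\lambda x,\lambda^{-1}y)$. If $W(\theta+1)=\lambda^2W(\theta)$, then
\begin{equation}\label{wave}
g=d\theta^2+2\,dx\,dy+W(\theta)\,dy^2
\end{equation}
descends to $M^3$. On $\R^3$ the momenta $p_x$ and $p_y$ are conserved, and a geodesic with energy $\kappa$ satisfies
\[
\dot\theta^2=2\kappa-2p_xp_y+p_x^2\,W(\theta).
\]
It is incomplete exactly when $\theta$ is unbounded in finite time. For $W=\lambda^{2\theta}$ this happens at every energy.

Now choose $W$ equal to $1$ on $[0,\frac14]$, equal to $\exp(-2/|\theta-\frac12|)$ near $\frac12$, and positive on the rest of $[0,1]$. For large integers $m$ we have
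\begin{equation}\label{slowzone}
W(\theta)\leq1\quad\text{whenever}\quad|\theta-m-\tfrac12|\leq(m\log\lambda)^{-1}.
\end{equation}
A given geodesic therefore needs time at least ${\rm const}/m$ to cross $[m,m+1]$. The harmonic series diverges and $W$ is bounded for $\theta\leq0$, so this metric is complete.
\end{example}

For Theorem \ref{thmconformal} we show that a conformal factor can raise the speed in the $m$-th slow zone (\ref{slowzone}) to order $\sqrt m$, which makes the crossing times summable. For Theorems \ref{thmenergies} and \ref{thmindependence} we replace the circle of $\theta$ by a surface on which fast motion is possible only along a track. To stay on the track, a trajectory must pass over some potential barriers and must also be scattered backwards by the top of a hill. The barriers bound its conserved quantities from below and the hill bounds them from above. Together they can force equalities.

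Several ingredients are borrowed. Hyperbolic torus bundles are a familiar source of Lorentzian examples; see for instance \cite{abz}. Narrow barriers that restore completeness to a rapidly decreasing potential appear in \cite{rauch}. The growth of speed behind Theorem \ref{thmconformal} is a form of Fermi acceleration. The proof of Theorem \ref{thmsurfaces} adapts the distortion argument of Denjoy and Schwartz \cite{schwartz}. Our metrics are not real-analytic, and we do not know the least dimensions in which Theorems \ref{thmenergies} and \ref{thmindependence} hold.

Sec.\ \ref{secsetup} fixes the Hamiltonian description of an energy level. Surfaces are treated in Sec.\ \ref{secsurface}, and conformal changes of Example \ref{example} in Sec.\ \ref{secconformal}. The main construction occupies Sec.\ \ref{secselect}. The four theorems are deduced in Sec.\ \ref{secproofs}.

\section{The Hamiltonian setup}\label{secsetup}

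\subsection{Generalities on incomplete energies.}

\begin{lemma}\label{lemmacompact}
The set $\cI(g,\sigma)$ is a countable union of compact sets.
\end{lemma}
\begin{proof}
For each integer $j\geq1$, the vectors whose electromagnetic geodesic is defined on $[-j,j]$ form an open subset of $TM$. Hence the initial vectors of incomplete solutions form a countable union of closed sets, and so of compact sets. The image of this union under $E$ is $\cI(g,\sigma)$.
\end{proof}

\begin{lemma}\label{lemmaK}
Let $g=c\,g_0$ for a positive function $c$, and let $\sigma=dA$. Denote by $g_0^*$ the quadratic form dual to $g_0$ and put
\begin{equation}\label{K}
K=\tfrac12\,g_0^*(p-A)-\kappa c:\;T^*M\to\R.
\end{equation}
Then $\kappa\in\cI(g,\sigma)$ if, and only if, the Hamiltonian vector field of $K$ has an incomplete orbit in $K^{-1}(0)$. In particular, the condition $0\in\cI(g,0)$ is conformally invariant.
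\end{lemma}
\begin{proof}
Eq.\ (\ref{lorentz}) is the Euler--Lagrange equation of $\frac12g[v,v]+A[v]$. The Legendre transform takes $E$ to the Hamiltonian $H=g_0^*(p-A)/2c$. Since $K=c(H-\kappa)$, along $K^{-1}(0)$ the vector field of $K$ is $c$ times that of $H$. Both $c$ and $1/c$ are bounded.
\end{proof}

The parameter of the flow of $K$ will be denoted by $s$.

\subsection{Hyperbolic torus bundles.}\label{secbundle}

Keep $\lambda$ and $\Gamma$ as in Example \ref{example}. Let $B$ be a closed manifold and let $\theta:B\to\R/\Z$ be surjective on fundamental groups. Let $\tilde B$ be the corresponding infinite cyclic cover, on which $\theta$ is a proper real function, and let $\tau$ be the deck transformation with $\theta\circ\tau=\theta+1$. We denote by $M_B$ the quotient of $\tilde B\times\R^2$ by $\Gamma$ and by $(b,x,y)\mapsto(\tau b,\lambda x,\lambda^{-1}y)$. It is a closed manifold. Covectors on $\tilde B\times\R^2$ are written $(p_b,p_x,p_y)$. The functions
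\[
P_1=\lambda^{\theta}p_x,\qquad P_2=\lambda^{-\theta}p_y
\]
descend to $T^*M_B$, and so does $|p_b|^2$ for any Riemannian metric on $B$. We shall always compute on the cover.

\section{Comparison of energy levels on a surface}\label{secsurface}

\begin{proposition}\label{propsurface}
Let $(M,g)$ be a closed Lorentzian surface. If $\cI(g,\sigma)\neq\emptyset$ for some $\sigma$, then $\cI(g,\tilde\sigma)=\R$ for every $\tilde\sigma$.
\end{proposition}
\begin{proof}
After passing to a finite cover, there are lightlike vector fields $U,V$ with $g[U,V]=1$. For some $1$-form $\omega$ and some function $f$ we have
\[
\nabla U=\omega\otimes U,\qquad\nabla V=-\omega\otimes V,\qquad Y[U]=fU,\qquad Y[V]=-fV.
\]
Let $\gamma$ be an incomplete solution with energy $\kappa$. Reversing the parameter and the sign of $\sigma$ if necessary, we assume that it blows up in the future. Write $\dot\gamma=aU+bV$. Then $ab=\kappa$ and $|a|+|b|\to\infty$. After interchanging $U$ and $V$, or changing both signs, we have $a\to+\infty$.

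Put $y=1/a$ and introduce a parameter $\tau$ by $dt=y\,d\tau$. Eq.\ (\ref{lorentz}) at energy $\kappa$ is equivalent to
\begin{equation}\label{surfacesystem}
\gamma'=U+\kappa y^2V,\qquad(\log y)'=\omega[U]+\kappa y^2\omega[V]-fy.
\end{equation}
Since $\log y\to-\infty$ with bounded derivative, $\tau$ tends to infinity. Incompleteness means that $\int^\infty y\,d\tau<\infty$.

Fix $\tilde\kappa\in\R$ and let $\tilde f$ correspond to $\tilde\sigma$. Let $\phi_u$ be the flow of $V$ and write $d\phi_u[U]=\alpha U+\beta V$. From $[U,V]=-\omega[U]V-\omega[V]U$ we get, uniformly on $M$,
\[
\alpha=1+O(u),\qquad\beta=-u\,\omega[U]+O(u^2).
\]
We seek $\tilde\gamma(\tau)=\phi_{u(\tau)}(\gamma(\tau))$ and $\tilde y(\tau)$ solving (\ref{surfacesystem}) for $(\tilde\kappa,\tilde f)$, with both right-hand sides multiplied by $\alpha$. This amounts to the ordinary differential equations
\[
u'=-\beta-\kappa y^2+\alpha\tilde\kappa\tilde y^2,\qquad
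(\log\tilde y)'=\alpha\,\bigl(\omega[U]+\tilde\kappa\tilde y^2\omega[V]-\tilde f\tilde y\bigr)\big|_{\tilde\gamma}.
\]
Suppose that $y$ is small and that $u/y$ and $\log(\tilde y/y)$ lie in $[-1,1]$. Then $\frac12\leq\alpha\leq2$, and the leading terms in $\omega[U]$ cancel to give
\[
|(u/y)'|+|(\log(\tilde y/y))'|\leq Cy,
\]
with $C$ independent of $\tau$. Start with $u=0$ and $\tilde y=y$ at an instant $\tau_0$ so late that $C\int_{\tau_0}^\infty y\,d\tau<1$. The assumed bounds then persist for all $\tau\geq\tau_0$. Consequently $\tilde y\to0$ and $\int^\infty\alpha\tilde y\,d\tau<\infty$. With the parameter given by $dt=\alpha\tilde y\,d\tau$, the curve $\tilde\gamma$ is an electromagnetic geodesic of $(g,\tilde\sigma)$ with energy $\tilde\kappa$ that blows up in finite time.
\end{proof}

\section{Acceleration by a conformal factor}\label{secconformal}

Let $g$ be the complete metric of Example \ref{example}. Choose $\chi\geq0$ supported in $(0,\frac14)$ with integral $1$. For $\theta\in[m,m+1]$, $m\in\Z$, define
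\[
w=\chi(\theta-m)\sin\varphi_m,\qquad\varphi_m=\pi(\lambda^{-m}x+\lambda^my).
\]
Since $\varphi_m\in2\pi\Z$ on $\Gamma$, the function $w$ descends to $M^3$.

Fix $0<\epsilon<1/\max\chi$, and let $\kappa$ be either of the two numbers with $2\pi\epsilon|\kappa|=4$. Constants in this section may depend on $\epsilon$, but not on $m$. For the metric $(1+\epsilon w)g$, the function (\ref{K}) is
\[
K=\tfrac12(p_\theta^2+2p_xp_y-Wp_x^2)-\kappa(1+\epsilon w).
\]
Put $h=2(\kappa-p_xp_y)/p_x^2$. On $K^{-1}(0)$ we have
\begin{equation}\label{kicksystem}
\dot\theta^2=p_x^2(W+h)+2\kappa\epsilon w,\quad
\dot x=p_y-Wp_x,\quad\dot y=p_x,\quad
\dot p_x=\kappa\epsilon\,\partial_xw,\quad\dot p_y=\kappa\epsilon\,\partial_yw.
\end{equation}

\begin{lemma}\label{lemmakick}
Let $m$ be large. Suppose that an orbit reaches $\theta=m$ with $\dot\theta>0$, $|p_x-1|\leq\frac1{10}$ and $h\in[m,m+1]$. Then $\dot\theta$ stays positive up to $\theta=m+\frac14$, and the increments over this stretch satisfy
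\[
\Delta s,\ \Delta y=O(\lambda^{-m}),\qquad\Delta x=O(\lambda^m),\qquad\Delta p_x=O(\lambda^{-2m}),\qquad
\Delta h=-\frac{4\,{\rm sign}\,\kappa}{p_x^2}\cos\varphi_m+o(1).
\]
Here $p_x$ and $\varphi_m$ are evaluated at $\theta=m$, and the estimates are uniform.
\end{lemma}
\begin{proof}
Initially $|p_y|\leq m$, and on the whole stretch $W=\lambda^{2m}$. As long as $|p_x-1|\leq\frac12$ and $|p_y|\leq2m$, Eq.\ (\ref{kicksystem}) gives $\dot\theta=\lambda^mp_x\bigl(1+O(m\lambda^{-2m})\bigr)$. Hence
\[
\frac{d\varphi_m}{d\theta}=\frac{\pi\lambda^{-m}p_y}{\dot\theta}=O(m\lambda^{-2m}),\qquad
\frac{dp_x}{d\theta}=O(\lambda^{-2m}),\qquad
\frac{dp_y}{d\theta}=\frac{\pi\kappa\epsilon\,\chi(\theta-m)\cos\varphi_m}{p_x}+O(m\lambda^{-2m}).
\]
The bounds on $p_x$ and $p_y$ therefore persist. Integrating, and using $\Delta h=-2\Delta p_y/p_x+O(m\lambda^{-2m})$, we obtain the lemma.
\end{proof}

On $[m+\frac14,m+1]$ the function $w$ vanishes, so $p_x$ and $h$ are constant. If both are positive, the orbit crosses this interval, and
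\[
\Delta y=p_x\,\Delta s=T_m(h),\qquad\text{where}\qquad T_m(h)=\int_{m+1/4}^{m+1}\frac{d\theta}{\sqrt{W+h}}.
\]

\begin{lemma}\label{lemmaT}
For large $m$ we have $T_m(m+1)\leq Cm^{-3/2}$ and $T_m(m+1)-T_m(m+2)\geq C^{-1}m^{-5/2}$.
\end{lemma}
\begin{proof}
Where $|\theta-m-\frac12|\leq2(m\log\lambda)^{-1}$, the integrand of $T_m(m+1)$ is at most $m^{-1/2}$. Elsewhere $W\geq\lambda^m$. This proves the first estimate. For the second, the difference of the two integrands is positive everywhere, and it is at least $\frac12(m+3)^{-3/2}$ on the interval (\ref{slowzone}).
\end{proof}

\begin{proposition}\label{propconformal}
The number $\kappa$ belongs to $\cI\bigl((1+\epsilon w)g,0\bigr)$.
\end{proposition}
\begin{proof}
Fix a large $m_0$. Consider the orbits in $K^{-1}(0)$ that start with $\theta=m_0$, $\dot\theta>0$, $x=0$, $p_x=1$ and $h=m_0$. They are parametrized by the initial value of $y$. We construct nested compact intervals $J_m$ of this parameter, for $m\geq m_0$, with the following properties:
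\begin{enumerate}
\item the orbits from $J_m$ reach $\theta=m$ with $\dot\theta>0$ throughout, and satisfy there the hypotheses of Lemma \ref{lemmakick};
\item their values of $\varphi_m$ at $\theta=m$ fill an interval of length exactly $2\pi$.
\end{enumerate}
Take $J_{m_0}=[0,2\lambda^{-m_0}]$. Suppose that $J_m$ has been constructed. By Lemma \ref{lemmakick}, the increment $\Delta h$ takes on $J_m$ values greater than $3$ and values less than $-3$. So there is a compact subinterval $J'$ on which the values of $h$ at $\theta=m+\frac14$ fill exactly $[m+1,m+2]$.

The orbits from $J'$ reach $\theta=m+1$. The total change of $p_x$ since the start is at most $C\sum_{j\geq m_0}\lambda^{-2j}<\frac1{10}$, so they have property 1. By (\ref{kicksystem}), $dx/d\theta=O(\lambda^j)$ on each $[j,j+1]$ with $m_0\leq j\leq m$. Hence $\lambda^{-j}x$ is bounded at $\theta=j$, uniformly in $j\leq m+1$ and in $m_0$. It follows that on $J'$
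\[
\varphi_{m+1}\big|_{\theta=m+1}=\lambda\,\varphi_m\big|_{\theta=m}+\pi\lambda^{m+1}T_m(h)+O(1).
\]
By property 2 and Lemma \ref{lemmaT}, the left-hand side varies over $J'$ by at least $C^{-1}\lambda^mm^{-5/2}-C$. This exceeds $2\pi$ if $m_0$ is large, so we can choose $J_{m+1}\subseteq J'$.

An orbit from $\bigcap_mJ_m$ crosses each interval $[m,m+1]$ in time $O(m^{-3/2})$. It reaches $\theta=\infty$ in finite time, and Lemma \ref{lemmaK} applies.
\end{proof}

\section{A system that selects energies}\label{secselect}

\subsection{The selection criterion.}

Fix an integer $k\geq0$ and a closed connected Riemannian manifold $S$, possibly a point.

\begin{definition}
A {\sl station} is a pair $(c,f)$, where $c>0$ is a number and $f:S\times\R^k\to\R$ has the form $f(\zeta,\mu)=q_\zeta(\mu-a)$. Here $a\in\R^k$, and $q_\zeta$ is a positive definite quadratic form depending smoothly on $\zeta$. We require that $a=0$ or that $q$ be independent of $\zeta$.
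\end{definition}

Let $(c_j,f_j)$, for $j\in\{*,0,1,\dots,N\}$ and $N\geq0$, be stations, with corresponding $q_j$ and $a_j$. Assume that $a_*=a_0=0$ and that $q_*$ and $q_0$ are independent of $\zeta$. Put
\[
d_j(\kappa,\zeta,\mu)=2\kappa(c_j-c_*)-f_j(\zeta,\mu)+f_*(\mu),\qquad j=0,\dots,N,
\]
and consider the inequalities
\begin{equation}\label{criterion}
d_0>0,\qquad d_1\geq0,\quad\dots,\quad d_N\geq0.
\end{equation}
The rest of this section proves the following.

\begin{proposition}\label{propselect}
There exist a closed Lorentzian manifold $(M,g)$ of dimension $4+\dim S+k$ and an exact $2$-form $\sigma$, equal to zero if all the $a_j$ vanish, such that:
\begin{enumerate}
\item if $\kappa\in\cI(g,\sigma)$, then (\ref{criterion}) holds at $(\kappa,\zeta,\mu)$ for some $\zeta$ and $\mu$;
\item if (\ref{criterion}) holds at $(\kappa,\zeta,\mu)$, if $\zeta$ is a critical point of every $f_j(\cdot,\mu)$, and if $f_*(\mu)\neq2\kappa c_*$, then $\kappa\in\cI(g,\sigma)$.
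\end{enumerate}
\end{proposition}

\subsection{The base surface.}

Let $D'=\{\rho<3\}$ be a disc with polar coordinates $(\rho,\varphi)$ and metric $d\rho^2+r(\rho)^2d\varphi^2$. The function $r$ is nondecreasing, with $r=\rho$ for $\rho\leq\frac12$ and $r=1$ for $\rho\geq1$. Put $D=\{\rho\leq2\}$, and call $\{\rho\leq\frac12\}$ the {\sl core}.

Let $\ell=N+5$ and consider the flat strips
\[
R=[0,\ell]\times[-\tfrac1{10},\tfrac1{10}]\ \subset\ R'=[0,\ell]\times(-\tfrac15,\tfrac15),
\]
with coordinates $(\xi,z)$. Glue both ends of $R'$ isometrically into $D'$ by
\[
(\rho,\varphi)=(2+\xi,\ \tfrac\pi4+z)\quad\text{for }\xi<1,\qquad
(\rho,\varphi)=(2+\ell-\xi,\ -z)\quad\text{for }\xi>\ell-1.
\]
So the strip leaves $D$ at the angle $\pi/4$ and returns at the angle $0$. The union $D'\cup R'$ is an open annulus. We embed a slightly larger annulus in a torus $B$, homotopically non-trivially, and extend the metric of $D'\cup R'$ to $B$.

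Choose $\theta:B\to\R/\Z$ that vanishes on $D'$ and depends only on $\xi$ in $R'$, where it increases by $1$ over $[N+3,N+4]$ and is constant on either side of this interval. In the cover $\tilde B$ of Sec.\ \ref{secbundle}, let $D_m\subset D'_m$ be the lifts on which $\theta=m$, and let $R_m\subset R'_m$ be the lifts going from $D_m$ to $D_{m+1}$. The {\sl track} is the chain $\cT=\bigcup_m(D_m\cup R_m)$.

Put $\xi_j=j+2$ for $j=1,\dots,N$, and $\Phi_*(u)=\exp(-u^{-1/2})$. We choose a smooth function $\Phi:B\to[0,1)$ that vanishes outside $D\cup R$ and has the following form.
\begin{itemize}
\item[--] On $D$ it depends only on $\rho$. It equals $\rho^2$ on the core, equals $\Phi_*(2-\rho)$ near $\partial D$, and is positive for $0<\rho<2$.
\item[--] On $R$ it equals $\chi(z)\bigl(\Phi_0(\xi)+\chi_0(\xi)z^2\bigr)$. The cutoff $\chi$ is supported in $|z|<\frac1{10}$ and equals $1$ for $|z|\leq\frac1{20}$. The function $\chi_0\geq0$ is supported in $(1,2)$ and is not identically zero. The function $\Phi_0$ equals $\Phi_*(\xi)$ near $0$, $\Phi_*(\ell-\xi)$ near $\ell$ and $(\xi-\xi_j)^2$ near $\xi_j$, and it has no other zeros.
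\end{itemize}

Next we place the stations. Let $\chi_*$ be a radial cutoff on $D$, equal to $1$ on the core and supported in $\rho<1$. For $j=1,\dots,N$, let $\chi_j$ be a product of a cutoff in $\xi$ and a cutoff in $z$, supported in $\{|\xi-\xi_j|<\frac13\}\subset R'$ and equal to $1$ on the $j$-th {\sl gate} $\{|\xi-\xi_j|\leq\frac14,\ |z|\leq\frac3{20}\}$. All cutoffs take values in $[0,1]$. With sums over $j\in\{*,1,\dots,N\}$, define
\[
c=c_0+\sum\chi_j(c_j-c_0),\qquad q=q_0+\sum\chi_j(q_j-q_0),\qquad a=\sum\chi_ja_j,
\]
and put $\psi=1-2(\chi_1+\dots+\chi_N)$. Note that $d\theta=0$ wherever $\psi\neq1$.

\subsection{The metric and the reduced equations.}

Let $M=M_B\times S\times T^k$. Denote by $\mathbf u$ the coordinates on $T^k$ and by $\mu$ the conjugate momenta. We set $g=c\,g_0$ and $\sigma=dA$, where
\[
g_0^*=|p_b|^2+|p_\zeta|^2-\Phi P_1^2+2P_1P_2+\psi P_2^2+q(\mu),\qquad A=a\cdot d\mathbf u.
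\]
The block in $(P_1,P_2)$ has determinant $-\Phi\psi-1<0$, so $g$ is Lorentzian.

On the cover, the flow of $K$ preserves $p_x$, $p_y$ and $\mu$. Once these are fixed, the orbits in $K^{-1}(0)$ project to the solutions $(b,\zeta)$ in $\tilde B\times S$ of
\begin{equation}\label{reduced}
\frac{D\dot b}{ds}=\tfrac12\nabla_bF,\qquad\frac{D\dot\zeta}{ds}=\tfrac12\nabla_\zeta F,\qquad|\dot b|^2+|\dot\zeta|^2=F,
\end{equation}
where
\begin{equation}\label{F}
F=\lambda^{2\theta}p_x^2\,\Phi-\lambda^{-2\theta}p_y^2\,\psi-2p_xp_y+2\kappa c-q(\mu-a).
\end{equation}
The remaining coordinates are recovered by integration. By Lemma \ref{lemmaK}, $\kappa\in\cI(g,\sigma)$ if, and only if, (\ref{reduced}) has an incomplete solution for some $p_x,p_y,\mu$. Since $\theta$ is proper, a solution is incomplete exactly when $\theta$ is unbounded in finite time. The system (\ref{reduced}) is reversible, so it suffices to look at the future. We write
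\[
\epsilon_m=\lambda^{-2m}p_y^2.
\]
In the core of $D_m$ the equation for $b$ is $\ddot b=\nu^2b$, with $\nu=\lambda^m|p_x|$. The next lemma shows that the sign of the energy of this linear motion decides between forward and backward scattering.

\begin{lemma}\label{lemmahill}
Let $X$ be a solution of $\ddot X=\nu^2X$ in the Euclidean plane that enters the disc $|X|\leq\frac12$ and leaves it again. Let $L$ be its angular momentum, let $e=|\dot X|^2-\nu^2|X|^2$, and let $\Delta\in[0,\pi]$ be the angle between the points of entry and exit. Then, as $\nu\to\infty$, uniformly for bounded $e$ and $L$,
\[
\Delta={\rm arccot}\Bigl(\frac{-e}{2\nu|L|}\Bigr)+o(1),
\]
where ${\rm arccot}$ maps $[-\infty,\infty]$ onto $[0,\pi]$. If $e<0$, the solution avoids the origin and stays in the disc for a time at most $(2/\nu)\log(\nu/\sqrt{|e|})$.
\end{lemma}
\begin{proof}
Let $s=0$ be the instant of closest approach to the origin. Then $X=X_0\cosh\nu s+X_1\sinh\nu s$, with $X_0\perp X_1$ not both zero, and
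\[
e=\nu^2(|X_1|^2-|X_0|^2),\qquad|L|=\nu|X_0||X_1|.
\]
Define $\vartheta\in[0,\pi/2]$ by $\tan\vartheta=|X_1|/|X_0|$, so that $\cot2\vartheta=-e/(2\nu|L|)$. If the entry and exit occur at $\mp s_0$, then $\tan(\Delta/2)=\tan\vartheta\,\tanh\nu s_0$. Since
\[
(|X_0|^2+|X_1|^2)^2=\nu^{-4}(e^2+4\nu^2L^2)\to0,
\]
we have $\nu s_0\to\infty$, and hence $\Delta-2\vartheta\to0$ uniformly. If $e<0$, then $|X_0|\geq\sqrt{|e|}/\nu$. The bound on the time follows from $|X_0|\cosh\nu s_0\leq\frac12$.
\end{proof}

\subsection{Proof of 1.\ of Proposition \ref{propselect}.}

Consider a solution of (\ref{reduced}) along which $\theta$ is unbounded on a bounded interval $[0,s_*)$. Since $\nabla_\zeta F$ is bounded, $(\zeta,\dot\zeta)$ converges as $s\to s_*$. Let $\zeta_\infty$ be the limit of $\zeta$.

{\sl The solution follows the track.} At a point with $\theta\leq0$, either $d\theta=0$, or $\psi=1$ and then $F\leq C$. So $|\dot\theta|$ is bounded while $\theta\leq0$, and $\theta$ is bounded below along the solution. It follows that $F=\lambda^{2\theta}p_x^2\Phi+O(1)$ along the solution. Thus $p_x\neq0$, the function $\theta$ is unbounded above, and there is a constant $C_0$ with $|\dot b|\leq C_0$ wherever $\Phi=0$.

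Discard an initial piece, so that the remaining time is less than $1/(100C_0)$. The total length of $b$ outside $\cT$ is now less than $\frac1{100}$. In particular $b$ meets $\cT$, and stays within distance $\frac1{100}$ of it. For every large $m$ the curve must therefore run through $R'_m$ from one end to the other. In doing so it meets $R_m$, and it crosses each line $\xi=\xi_j$ inside the $j$-th gate.

{\sl The passage through a disc.} Let $m$ be large. Let $s_2$ be the first instant with $b\in R_m$, and let $s_1<s_2$ be the last earlier instant with $b\in R_{m-1}$. On $(s_1,s_2)$ the curve avoids both strips, so by the bound on its length it cannot travel alongside either of them to another disc. Nor can it go from $R_{m-1}$ to $R_m$ while staying outside $\cT$. Hence it meets $D_m$, and no other piece of $\cT$, and it stays in $D'_m$.

On $D'_m\setminus(R_{m-1}\cup R_m)$ the function $F$ depends only on $\rho$. So $|\dot\zeta|$ and $L=r^2\dot\varphi$ are constant on $[s_1,s_2]$. The point $b(s_1)$ lies on the boundary of $R_{m-1}$, where $\Phi=0$ and $\nabla_bF=0$. Since $b$ is not constant, we get
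\[
0<|\dot b(s_1)|\leq C_0,\qquad|L|\leq C_0.
\]
The radial motion has one degree of freedom, and it reaches the region $\rho\geq2$, where the effective potential is constant. It is therefore not periodic and has at most one turning point. (For $L=0$, apply this to the motion along a diameter.) So $b$ visits the core at most once.

Outside the core $r\geq\frac12$, and $\varphi$ changes there by less than $\frac1{10}$ in total. On the other hand, modulo $2\pi$, we have $|\varphi(s_1)|\leq\frac1{10}$ and $|\varphi(s_2)-\frac\pi4|\leq\frac1{10}$. Hence $b$ does visit the core, and the angle $\Delta$ of Lemma \ref{lemmahill} is at most $\frac\pi4+\frac3{10}<\frac\pi2$. By (\ref{F}), the number $e$ of that lemma is
\begin{equation}\label{ecore}
e=-\epsilon_m-2p_xp_y+2\kappa c_*-f_*(\mu)-|\dot\zeta(s_1)|^2=|\dot b(s_1)|^2-d_0.
\end{equation}
It is bounded independently of $m$, so the lemma gives $e<0$ for large $m$. Therefore $d_0>0$.

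{\sl The passage through a gate.} At an instant at which $b$ crosses $\xi=\xi_j$ in the $j$-th gate of $R'_m$, we have $\Phi=0$ and $\psi=-1$. Hence
\[
0\leq|\dot b|^2=\epsilon_m-2p_xp_y+2\kappa c_j-f_j(\zeta,\mu)-|\dot\zeta|^2.
\]
Subtract the negative number (\ref{ecore}) and let $m\to\infty$. All the instants involved tend to $s_*$, and $\epsilon_m\to0$. We obtain $d_j(\kappa,\zeta_\infty,\mu)\geq0$. \qed

\subsection{Proof of 2.\ of Proposition \ref{propselect}.}

The hypothesis on $\zeta$ and the definition of a station give $\nabla_\zeta F(b,\zeta)=0$ for every $b$. So we may keep $\zeta$ constant and regard (\ref{reduced}) as a system on $\tilde B$. Take $p_x=1$ and $p_y=\kappa c_*-\frac12f_*(\mu)$. Then $p_y\neq0$, so $\epsilon_m>0$. For $\theta\geq0$ we have $F=\lambda^{2\theta}\Phi+O(1)$, and more precisely
\begin{equation}\label{Fcases}
F-\lambda^{2m}\Phi=\left\{
\begin{array}{ll}
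-\epsilon_m&\text{on the core of }D_m,\\
d_j+\epsilon_m&\text{on the $j$-th gate of }R'_m,\\
d_0-\epsilon_m&\text{near }\partial D_m\text{ and on the part }\xi\leq2\text{ of }R_m.
\end{array}\right.
\end{equation}
Put $\Lambda_m=\lambda^{-m}\epsilon_m$. For large $m$ we describe two families of arcs, and then we match their ends.

{\sl Arcs of the first kind.} Start at the point $(1,z)$ of $R_m$, with $\dot z=L\in[0,\Lambda_m]$ and $\dot\xi>0$. After rescaling time by $\lambda^m$, the equations and initial velocities converge, as $m\to\infty$, to
\[
\ddot b=\tfrac12\nabla\Phi,\qquad|\dot b|^2=\Phi,\qquad\dot z(0)=0.
\]
The limit solution with $z=0$ runs along the axis up to $\xi=2$. Fix $\delta>0$ so small that the limit solutions starting with $|z|\leq\delta$ reach $\xi=2$ with $\dot\xi>0$ and $|z|<\frac1{40}$ throughout. They satisfy $\ddot z=\chi_0(\xi)z$. So those starting at $z=\pm\delta$ arrive with $\pm\dot z>0$.

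For large $m$, the actual arcs with $|z|\leq\delta$ therefore reach $\xi=2$ in time $O(\lambda^{-m})$. The final values $Z_m(z,L)$ of $z$ and $V_m(z,L)$ of $\dot z$ are continuous, and
\begin{equation}\label{lens}
|Z_m|<\tfrac1{40},\qquad\pm V_m(\pm\delta,L)\geq C^{-1}\lambda^m.
\end{equation}

{\sl Arcs of the second kind.} These go through the part $\xi\geq2$ of $R_m$, the disc $D_{m+1}$, and the part $\xi\leq1$ of $R_{m+1}$. Here $F$ depends only on $\rho$ in the disc, and only on $\xi$ in the strips provided that $|z|\leq\frac1{20}$. An arc with angular momentum $L\in[0,\Lambda_{m+1}]$ has $\dot z=-L$ in the first strip, $r^2\dot\varphi=L$ in the disc, and $\dot z=L$ in the second strip. It is governed by
\begin{equation}\label{oned}
\dot\xi^2=F-L^2,\qquad\dot\rho^2=F-L^2/r^2.
\end{equation}
We solve these one-dimensional equations for each $L$, without yet asking whether the disc is left at the correct angle.

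Note that $L^2=o(\epsilon_m)$. By (\ref{criterion}) and (\ref{Fcases}), the right-hand sides of (\ref{oned}) are positive outside the core, and the times can be estimated as follows.
\begin{itemize}
\item[--] Near $\xi_j$ the squared speed is at least $\lambda^{2m}(\xi-\xi_j)^2+\epsilon_m/2$. The time spent there is $O(m\lambda^{-m})$.
\item[--] At a small distance $u$ from $\partial D_{m+1}$, on either side, it is at least $\lambda^{2m}\Phi_*(u)+d_0/2$. Since $\Phi_*(u)\geq\lambda^{-m}$ for $u\geq(m\log\lambda)^{-2}$, the time is $O(m^{-2})$.
\item[--] Elsewhere outside the core it is at least $C^{-1}\lambda^{2m}$, and the time is $O(\lambda^{-m})$.
\item[--] In the core $e=-\epsilon_{m+1}<0$, so the motion turns back. By Lemma \ref{lemmahill} the time is $O(m\lambda^{-m})$.
\end{itemize}
The total time is thus $O(m^{-2})$, uniformly in $L$.

Let $\Theta_{m+1}(L)=L\int r^{-2}ds$ be the total angle along the arc, with $r=1$ in the strips. It is continuous in $L$, because the origin is avoided. The contribution from outside the core tends to zero. Lemma \ref{lemmahill}, with $\nu=\lambda^{m+1}$, gives
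\begin{equation}\label{angle}
\Theta_{m+1}(0)=0,\qquad\Theta_{m+1}(\Lambda_{m+1})\to{\rm arccot}\tfrac12>\tfrac\pi4+\tfrac3{10}.
\end{equation}
An arc that starts with transverse coordinate $z$ ends with transverse coordinate $\Theta_{m+1}(L)-\frac\pi4-z$.

{\sl Matching.} Fix a large $m_0$ and put $L_{m_0}=0$. We seek $z_m\in[-\delta,\delta]$ and $L_{m+1}\in[0,\Lambda_{m+1}]$, for all $m\geq m_0$, that annihilate
\[
G_m=V_m(z_m,L_m)+L_{m+1},\qquad
H_{m+1}=\Theta_{m+1}(L_{m+1})-\tfrac\pi4-Z_m(z_m,L_m)-z_{m+1}.
\]
By (\ref{lens}), $\pm G_m>0$ when $z_m=\pm\delta$. By (\ref{lens}) and (\ref{angle}), $H_{m+1}<0$ when $L_{m+1}=0$ and $H_{m+1}>0$ when $L_{m+1}=\Lambda_{m+1}$. These signs hold for all values of the other unknowns.

We conclude as in the Poincar\'e--Miranda theorem. Give the product of all the intervals the product topology. Replace each $z_m$ by $z_m-G_m$ and each $L_{m+1}$ by $L_{m+1}-H_{m+1}$, and then project every coordinate to the nearest point of its interval. This is a continuous self-map of a Hilbert cube, so it has a fixed point by the Schauder--Tychonoff theorem. The signs above prevent any coordinate of the fixed point from being an endpoint. Hence all the $G_m$ and $H_{m+1}$ vanish there.

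For these values, each arc of the second kind begins and ends with $|z|<\frac1{40}$, and $z$ changes by $o(1)$ along each of its two strips. So it stays in $|z|<\frac1{20}$ there, and is a true solution of (\ref{reduced}). Consecutive arcs have the same position and velocity at their common end. Their concatenation is a solution that visits every $D_m$ with $m>m_0$, in total time at most $C\sum m^{-2}<\infty$. Therefore $\kappa\in\cI(g,\sigma)$. \qed

\section{Proofs of the main results}\label{secproofs}

\subsection{Proof of Theorem \ref{thmenergies}.}

The condition is necessary by Lemma \ref{lemmacompact}. Conversely, let $I=\bigcup_{i\geq1}I_i$ with each $I_i$ compact. The set
\[
\mathcal C=\{(1,\kappa,i):i\geq1,\ \kappa\in I_i\}
\]
is closed in the plane $\{1\}\times\R^2$. Let $S$ be the unit sphere in $\R^3$, and let $h\geq0$ be a smooth function on $S$ whose zero set is the closure of the radial projection of $\mathcal C$. Radial projection maps the plane homeomorphically onto an open hemisphere. So a point of the plane is collinear with a zero of $h$ if, and only if, it belongs to $\mathcal C$.

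Take $k=n-6\geq3$, and write $\mu'=(\mu_1,\mu_2,\mu_3)$ for the first three components of $\mu$. We apply Proposition \ref{propselect} with $(c_*,f_*)=(1,2|\mu|^2)$ and the following stations:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l|l}
j&c_j&f_j-2|\mu|^2&d_j\\\hline
0&1&-|\mu|^2&|\mu|^2\\
1&1&2(\mu_1-2)^2-2\mu_1^2&8(\mu_1-1)\\
2&1&2(2\mu_1-1)^2-2\mu_1^2&2(3\mu_1-1)(1-\mu_1)\\
3&3/2&\mu_1\mu_2&\kappa-\mu_1\mu_2\\
4&1/2&-\mu_1\mu_2&\mu_1\mu_2-\kappa\\
5&1&|\zeta\times\mu'|^2+h(\zeta)\mu_1^2&-|\zeta\times\mu'|^2-h(\zeta)\mu_1^2
\end{array}
\]
Each $f_j$ has the required form, with $a_1=(2,0,\dots,0)$, $a_2=(\frac12,0,\dots,0)$ and all other $a_j$ zero.

The inequalities $d_1,d_2\geq0$ say that $\mu_1=1$, which implies $d_0>0$. Then $d_3,d_4\geq0$ say that $\mu_2=\kappa$, and $d_5\geq0$ says that $\zeta$ is a zero of $h$ collinear with $\mu'$. So (\ref{criterion}) can be solved for $(\zeta,\mu)$ exactly when $(1,\kappa,\mu_3)\in\mathcal C$ for some $\mu_3$, that is, when $\kappa\in I$.

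At a solution, $\zeta$ minimizes $f_5(\cdot,\mu)$, the other $f_j$ do not depend on $\zeta$, and $f_*(\mu)\geq2+2\kappa^2>2\kappa c_*$. Both parts of Proposition \ref{propselect} apply, and $\cI(g,\sigma)=I$. \qed

\subsection{Proofs of Theorem \ref{thmconformal} and Theorem \ref{thmsurfaces}.}

Take the product of the complete manifold of Example \ref{example} with a flat torus $T^{n-3}$. The product metric $g$ is complete. Let $w$ be the function of Sec.\ \ref{secconformal}, pulled back to the product. The orbits with zero momentum along $T^{n-3}$ are those studied there. By Proposition \ref{propconformal}, $(1+\epsilon w)g$ has incomplete energies of both signs, and by rescaling every non-zero energy is incomplete. The zero level is complete by Lemma \ref{lemmaK}. This proves Theorem \ref{thmconformal}.

On a closed surface, Proposition \ref{propsurface} shows that $\cI(g,\sigma)$ equals $\R$ if $0\in\cI(g,0)$, and is empty otherwise. The condition $0\in\cI(g,0)$ is conformally invariant by Lemma \ref{lemmaK}. This proves Theorem \ref{thmsurfaces}. \qed

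\subsection{Proof of Theorem \ref{thmindependence}.}

The empty set is realized by a flat torus, and $\R\setminus\{0\}$ by Theorem \ref{thmconformal}. For the other six sets we use Proposition \ref{propselect} with $S$ a point, $k=n-4$ and all $a_j=0$, so that $\sigma=0$.

Let $n\geq4$. Take $N=0$, $(c_*,f_*)=(1,|\mu|^2)$ and $(c_0,f_0)=(1\pm\frac12,|\mu|^2)$. Then $d_0=\pm\kappa$, and $\mu=0$ gives $f_*(\mu)\neq2\kappa c_*$ whenever $\kappa\neq0$. This realizes $(0,\infty)$ and $(-\infty,0)$.

Let now $n\geq5$. Take $(c_*,f_*)=(1,2|\mu|^2)$ and $(c_0,f_0)=(1,|\mu|^2)$. For every $\kappa$, the conditions $d_0=|\mu|^2>0$ and $f_*(\mu)\neq2\kappa c_*$ hold when $|\mu|$ is large. A further station $(\frac32,2|\mu|^2)$ imposes $\kappa\geq0$, and a further station $(\frac12,2|\mu|^2)$ imposes $\kappa\leq0$. Using neither, one or both of them, we realize $\R$, $[0,\infty)$, $(-\infty,0]$ and $\{0\}$. \qed

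\end{document}
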